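\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

\begin{document}
\title[The $C_n$ Karlsson--Minton reduction formula]
{A determinant proof of the Karlsson--Minton\\
reduction formula on the root system $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rosengren's reduction formula for multilateral
Karlsson--Minton type series on $C_n$, by computing one determinant in two
triangular bases. No summation theorem is assumed. In particular, Gustafson's
$C_n$ ${}_6\psi_6$ sum, on which the original proof rests, is obtained along
the way.
\end{abstract}
\maketitle

\section{Introduction}

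Minton \cite{mi} and Karlsson \cite{ka} found that, for non-negative integers
$m_i$ with $\operatorname{Re}(a)<1-m_1-\dots-m_p$,
$${}_{p+2}F_{p+1}\left(\begin{matrix}a,b,c_1+m_1,\dots,c_p+m_p\\
b+1,c_1,\dots,c_p\end{matrix}\,;1\right)
=\frac{\Gamma(b+1)\Gamma(1-a)}{\Gamma(1+b-a)}
\prod_{i=1}^p\frac{(c_i-b)_{m_i}}{(c_i)_{m_i}},$$
where, in this formula only, $(c)_m$ is the rising factorial. Rosengren showed
that multilateral $q$-series of this kind on the root systems $A_n$ \cite{r1}
and $C_n$ \cite{r2} can be reduced to finite sums. His $C_n$ formula
\cite[Theorem~3.1]{r2} is Theorem~\ref{t} below.

The proof in \cite{r2} is an induction on $m_1+\dots+m_p$ that takes
Gustafson's ${}_6\psi_6$ sum \cite{gu}, in all dimensions, as given. Each step
passes to dimension $n+1$, specializes the parameters to removable
singularities, splits the series in two, and matches the parts with a
right-hand side that has to be known beforehand. We know of no other proof of
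the multilateral identity. Related transformations between finite sums were
later derived from kernel identities by Masuda \cite{ma} and by Komori, Masuda
and Noumi \cite{kmn}.

Our aim is to prove the formula directly, for fixed $n$. The Karlsson--Minton
factors amount to a polynomial $F$, and the series is a determinant of
one-variable sums. We border this determinant with evaluations at the zeros of
$F$. The evaluations vanish on multiples of $F$, while the sums vanish on the
image of a difference operator. So the bordered determinant is block triangular
in two ways, and comparing them gives the identity \eqref{key}. Its non-zero
terms are those of Rosengren's finite sum, and its simplest case yields
Gustafson's sum. The proof is in Section~3, and Section~4 records two
by-products.

The closest earlier argument is Ito's proof of Gustafson's sum \cite{i2}; see
also \cite{i1}. It contains the determinant of one-variable sums, the case $f=1$
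of the telescoping relation \eqref{ld}, and the recurrence of Step~5. Rains and
Spiridonov \cite{rs} used similar determinants, together with a uniqueness
theorem for difference equations, to prove a dimension-changing transformation
of elliptic integrals. Bordering by point evaluations is the device behind
Christoffel's formula \cite[Theorem~2.5]{sz}, and the comparison in Step~3 is a
form of the classical duality of complementary minors. Sums over signs like
\eqref{key} arise in \cite{kmn} by applying difference operators to a Cauchy
determinant. Their specialization to geometric progressions, as in Step~4, is
standard \cite{r1,kn,ma,kmn}. Finally, the use of analyticity at the origin in
Step~5 is borrowed from Ismail \cite{is} and Askey and Ismail \cite{ai}. What we
add is the observation that the whole reduction formula follows from the one
comparison in Step~3.

\section{Preliminaries}

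Fix $q$ with $0<|q|<1$, and a square root $q^{1/2}$. Put
$(a)_\infty=\prod_{j\geq0}(1-aq^j)$ and $(a)_k=(a)_\infty/(aq^k)_\infty$ for
$k\in\mathbb Z$. A symbol with several arguments stands for the corresponding
product. The sum of the coordinates of a multi-index $y$ is $|y|$, and $zq^y$ is
the vector with coordinates $z_kq^{y_k}$. The products of the coordinates of
vectors $a$, $b$, $t$ are denoted $A$, $B$, $T$.

Let
$$\xi(u)=u+u^{-1},\qquad [t,u]=(1-tu)(1-t/u)=t\big(\xi(t)-\xi(u)\big).$$
By a \emph{polynomial} we mean a polynomial in $\xi$, regarded as a function of
$u$. Degrees and leading coefficients refer to $\xi$. For $u=(u_1,\dots,u_r)$,
the Vandermonde determinant
$$V(u)=\det_{1\leq i,k\leq r}\big(\xi(u_k)^{i-1}\big)
=\prod_{j<k}\big(\xi(u_k)-\xi(u_j)\big)$$
is related to the $C_r$ Weyl denominator by
\begin{equation}\label{wv}
W(u)=\prod_{j\leq k}(1-u_ju_k)\prod_{j<k}(u_j-u_k)
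=V(u)\prod_{k=1}^r u_k^{r-1}(1-u_k^2).
\end{equation}

The rules $(aq^m)_y/(a)_y=(aq^y)_m/(a)_m$ and
$(q^{1-m}/a)_m=(-a)^{-m}q^{-\binom m2}(a)_m$ give, for $m\geq0$ and
$y\in\mathbb Z$,
\begin{equation}\label{km}
\frac{(q^mcu,qu/c)_y}{(cu,q^{1-m}u/c)_y}\,q^{-my}
=\frac{(cq^yu,cq^{-y}/u)_m}{(cu,c/u)_m}.
\end{equation}
Note that $(cu,c/u)_m=\prod_{s=0}^{m-1}[q^sc,u]$ is a polynomial of degree $m$.

\section{The reduction formula}

Let $a=(a_1,\dots,a_{2n+2})$, $c=(c_1,\dots,c_p)$ and $z=(z_1,\dots,z_n)$ have
non-zero complex coordinates, and let $m_1,\dots,m_p$ be non-negative integers.
Write
\begin{align*}
U&=\frac{\prod_{1\leq j\leq k\leq n}(qz_jz_k,q/z_jz_k)_\infty
\prod_{j,k=1}^n(qz_k/z_j)_\infty\prod_{1\leq j<k\leq 2n+2}(q/a_ja_k)_\infty}
{(q/A)_\infty\prod_{k=1}^n\prod_{j=1}^{2n+2}(qz_k/a_j,q/a_jz_k)_\infty},\\
C&=\frac{\prod_{1\leq j<k\leq p}(c_jc_k)_{m_j+m_k}}
{\prod_{j,k=1}^p(c_jc_k)_{m_j}}\prod_{j=1}^p\prod_{k=1}^{2n+2}(c_ja_k)_{m_j},\\
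Q_x&=\frac{W(q^{-\frac12}cq^x)}{W(q^{-\frac12}c)}
\prod_{j=1}^p\prod_{k=1}^{2n+2}\frac{(c_j/a_k)_{x_j}}{(c_ja_k)_{x_j}}
\prod_{j,k=1}^p\frac{(q^{-1}c_jc_k,q^{-m_k}c_j/c_k)_{x_j}}
{(qc_j/c_k,q^{m_k}c_jc_k)_{x_j}}\big(Aq^{|m|}\big)^{|x|}.
\end{align*}

\begin{theorem}[Rosengren]\label{t}
If $|q^{1-|m|}/A|<1$ and all denominators are non-zero, then
\begin{multline}\label{te}
\sum_{y\in\mathbb Z^n}\frac{W(zq^y)}{W(z)}
\prod_{\substack{1\leq k\leq n\\1\leq j\leq p}}
\frac{(q^{m_j}c_jz_k,qz_k/c_j)_{y_k}}{(c_jz_k,q^{1-m_j}z_k/c_j)_{y_k}}
\prod_{\substack{1\leq k\leq n\\1\leq j\leq 2n+2}}
\frac{(a_jz_k)_{y_k}}{(qz_k/a_j)_{y_k}}\left(\frac{q^{1-|m|}}A\right)^{|y|}\\
=\frac{U\,C}{(A)_{|m|}\prod_{k=1}^n\prod_{j=1}^p(c_jz_k,c_j/z_k)_{m_j}}
\sum_{x_1,\dots,x_p=0}^{m_1,\dots,m_p}Q_x.
\end{multline}
\end{theorem}

Gustafson's sum is the case $|m|=0$. A reader who accepts it may omit Step~5.

\begin{proof}
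Put $N=|m|$ and $b_j=1/a_j$.

\step{Step 1: The series is a determinant.}
For $y\in\mathbb Z$, let
$$w_y(u)=\frac{1-q^{2y}u^2}{1-u^2}\left(\frac{q^n}A\right)^y
\prod_{j=1}^{2n+2}\frac{(a_ju)_y}{(qu/a_j)_y}.$$
Writing out the factorials, we have for $y\geq0$
\begin{equation}\label{w}
w_y(u)=w_{-y}(1/u)=q^{ny}\,\frac{1-q^{2y}u^2}{1-u^2}
\prod_{s=0}^{y-1}\prod_{j=1}^{2n+2}\frac{b_j-q^su}{1-q^{s+1}b_ju}.
\end{equation}
The inner product tends to $B$ as $s\to\infty$. Hence
$w_y(z_k)=O(\theta^{|y|})$ as $y\to\pm\infty$ for any $\theta>|q^nB|$, locally
uniformly in $b$ and $z$. Since $|q^{1-N}B|<1$, the sums
$$L_k(f)=\sum_{y\in\mathbb Z}w_y(z_k)f(q^yz_k),\qquad 1\leq k\leq n,$$
converge absolutely and locally uniformly for polynomials $f$ of degree less
than $n+N$. For $F$ of degree at most $N$, multilinearity gives
$$S(F):=\sum_{y\in\mathbb Z^n}\frac{V(zq^y)}{V(z)}
\prod_{k=1}^n w_{y_k}(z_k)F(q^{y_k}z_k)
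=\frac1{V(z)}\det_{1\leq i,k\leq n}\big(L_k(\xi^{i-1}F)\big).$$
By \eqref{wv} and \eqref{km}, the left-hand side of \eqref{te} is
$S(F)/\prod_kF(z_k)$, where $F(u)=\prod_{l=1}^N[t_l,u]$ and
\begin{equation}\label{ts}
t=(c_1,qc_1,\dots,q^{m_1-1}c_1;\ \dots;\ c_p,qc_p,\dots,q^{m_p-1}c_p).
\end{equation}
In particular it is continuous in the parameters, so we may take them generic.

\step{Step 2: A telescoping sum.}
Let
$$\al(u)=\frac{\prod_{j=1}^{2n+2}(1-a_ju)}{u^n(1-u^2)},\qquad\text{so that}\qquad
\al(1/u)=-A\,\frac{\prod_{j=1}^{2n+2}(1-u/a_j)}{u^n(1-u^2)},$$
and define, for a polynomial $f$,
$$Df(u)=\al(u)f(q^{1/2}u)+\al(1/u)f(q^{-1/2}u).$$
Equivalently, $Df(u)=(g(u)-g(1/u))/(u^{-1}-u)$, where $g$ is the Laurent
polynomial $u^{-n-1}f(q^{1/2}u)\prod_j(1-a_ju)$. If $f=\xi^i$, the extreme
terms of $g$ are $q^{-i/2}u^{-n-i-1}$ and $Aq^{i/2}u^{n+i+1}$. Thus $D\xi^i$ is
a polynomial, and
\begin{equation}\label{lead}
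D\xi^i=q^{-i/2}(1-Aq^i)\,\xi^{n+i}+\text{lower terms}.
\end{equation}

The definition of $w_y$ gives
$w_y(u)\al(q^{-y}/u)=-w_{y-1}(u)\al(q^{y-1}u)$. So the $y$th term of $L_k(Df)$
is $G_y-G_{y-1}$, where $G_y=w_y(z_k)\al(q^yz_k)f(q^{y+1/2}z_k)$. If $\deg f<N$,
then $G_y=O(|\theta q^{1-n-N}|^{|y|})$, which tends to $0$ as $y\to\pm\infty$
for $\theta$ close to $|q^nB|$. Therefore
\begin{equation}\label{ld}
L_k(Df)=0,\qquad \deg f<N.
\end{equation}

\step{Step 3: One determinant in two bases.}
Let $F(u)=\prod_{l=1}^N[t_l,u]$ for any non-zero $t_1,\dots,t_N$ with
$W(t)\neq0$. For polynomials $f_i$ of degree less than $n+N$, let
$\La(f_1,\dots,f_{n+N})$ be the determinant with $i$th column
$$\big(L_1(f_i),\dots,L_n(f_i),f_i(t_1),\dots,f_i(t_N)\big).$$
If $\deg f_i=i-1$ for all $i$, this is $\La_0=\La(1,\xi,\dots,\xi^{n+N-1})$
times the product of the leading coefficients. We claim that
\begin{align*}
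T^n\La_0&=\La(F,\xi F,\dots,\xi^{n-1}F,\ 1,\xi,\dots,\xi^{N-1})\\
&=V(z)\,S(F)\,V(t),\\[1ex]
q^{-N(N-1)/4}(A)_N\,\La_0&=\La(1,\xi,\dots,\xi^{n-1},\ D1,D\xi,\dots,D\xi^{N-1})\\
&=V(z)\,S(1)\det_{1\leq i,l\leq N}\big(D\xi^{i-1}(t_l)\big).
\end{align*}
The first equality holds because $F$ has leading coefficient $(-1)^NT$, and
sorting the columns by degree gives the sign $(-1)^{nN}$. The third follows from
\eqref{lead}. The second and fourth hold because the matrices are block
triangular, by $F(t_l)=0$ and by \eqref{ld}, respectively.

Now eliminate $\La_0$. Each row of the last determinant is a linear combination
of two Vandermonde rows, so expanding it gives
\begin{equation}\label{key}
S(F)=\frac{S(1)}{(A)_N}\sum_{\ep\in\{\pm1\}^N}R(\ep),\qquad
R(\ep)=q^{N(N-1)/4}\,\frac{V(tq^{\ep/2})}{V(t)}
\prod_{l=1}^N t_l^n\al(t_l^{\ep_l}).
\end{equation}
It remains to show that $\sum_\ep R(\ep)=C\sum_xQ_x$ when $t$ is given by
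\eqref{ts}, and that $S(1)=U$.

\step{Step 4: The finite sum.}
Let $t$ be as in \eqref{ts}. If $t_{l+1}=qt_l$ and $(\ep_l,\ep_{l+1})=(1,-1)$,
then $tq^{\ep/2}$ has two equal coordinates and $R(\ep)=0$. So we need only
consider those $\ep$ whose $j$th block consists of $x_j$ minus signs followed by
$m_j-x_j$ plus signs, where $0\leq x_j\leq m_j$. Write $R_x$ for the
corresponding term. We show that $R_x=CQ_x$ by comparing initial terms and term
ratios.

First,
$$R_0=\prod_{l=1}^N\left(\frac{\prod_{k=1}^{2n+2}(1-a_kt_l)}{1-t_l^2}
\prod_{i<l}\frac{1-qt_it_l}{1-t_it_l}\right).$$
For $t_l=q^sc_k$, the product over $i$ telescopes within each block:
$$\frac1{1-t_l^2}\prod_{i<l}\frac{1-qt_it_l}{1-t_it_l}
=\frac1{1-q^sc_k^2}\prod_{j<k}\frac{1-q^{s+m_j}c_jc_k}{1-q^sc_jc_k}.$$
Multiplying over $0\leq s<m_k$ and over $k$ gives $R_0=C=CQ_0$.

Next, put $v_k=q^{x_k-1/2}c_k$. The coordinates of $tq^{\ep/2}$ are the points
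of the $p$ progressions $q^{s-1/2}c_k$, $0\leq s\leq m_k$, with $v_1,\dots,v_p$
removed. Suppose $x_j<m_j$, let $x'$ be $x$ with $x_j$ raised by $1$, and put
$\tau=q^{x_j}c_j$. Passing from $x$ to $x'$ replaces $\al(\tau)$ by
$\al(1/\tau)$, and the single coordinate $qv_j$ by $v_j$. Thus $V(tq^{\ep/2})$
is multiplied by
$$\prod_h\frac{\xi(v_j)-\xi(h)}{\xi(qv_j)-\xi(h)}
=q^{N-1}\prod_h\frac{[u,h]}{[qu,h]}\bigg|_{u=v_j},$$
where $h$ runs over the other $N-1$ coordinates. Over a progression, such a
product telescopes:
$$\prod_{s=0}^r\frac{[u,q^sh]}{[qu,q^sh]}
=\frac{(1-uh)(1-q^{-r}u/h)}{(1-q^{r+1}uh)(1-qu/h)}.$$
Apply this to the $p$ full progressions, divide by the factors belonging to the
points $v_k$ ($k\neq j$) and to the pair $v_j,qv_j$, and then let $u=v_j$. By
the case $r=1$, the pair contributes $-q^{-1}(1-v_j^2)/(1-q^2v_j^2)$. Hence
\begin{multline*}
\frac{R_{x'}}{R_x}=
\Bigg(\frac{1-q^2v_j^2}{1-v_j^2}\prod_{k\neq j}\frac{[qv_j,v_k]}{[v_j,v_k]}\Bigg)
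\,Aq^N\prod_{k=1}^{2n+2}\frac{1-\tau/a_k}{1-\tau a_k}\\
\times\prod_{k=1}^p\frac{(1-q^{-1}\tau c_k)(1-q^{-m_k}\tau/c_k)}
{(1-q\tau/c_k)(1-q^{m_k}\tau c_k)}.
\end{multline*}
The factor in large parentheses is $W(v_1,\dots,qv_j,\dots,v_p)/W(v)$. So the
right-hand side is, factor by factor, $Q_{x'}/Q_x$.

\step{Step 5: The value of $S(1)$.}
Fix a generic $z$, and regard $S(1)$ and $U$ as functions of $b$ on the
star-shaped domain $\Omega=\{b\in\mathbb C^{2n+2}:|qB|<1\}$. Here we use
\eqref{w}, which allows the $b_j$ to vanish. By the estimate in Step~1, both
functions are holomorphic outside the hyperplanes $b_j=q^{-s}z_k^{\pm1}$,
$s\geq1$. Also, $U\neq0$ at $b=0$.

Let the $b_j$ be small and non-zero. By \eqref{km} with $m=1$ and $c=a_1$, the
substitution $a_1\mapsto qa_1$ turns $S(1)$ into $S(F)/\prod_kF(z_k)$, where
$F(u)=[a_1,u]$. Apply \eqref{key} with $N=1$ and $t_1=a_1$. Since
$\al(1/a_1)=0$, only one term survives, and we find that the substitution
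multiplies $S(1)$ by
$$\frac{\prod_{j=2}^{2n+2}(1-a_1a_j)}{(1-A)\prod_{k=1}^n[a_1,z_k]}
=\frac{\prod_{j=2}^{2n+2}(1-b_1b_j)}{(1-B)\prod_{k=1}^n[b_1,z_k]}.$$
It multiplies $U$ by the same factor, as $(u)_\infty=(1-u)(qu)_\infty$. So the
Taylor series of $S(1)/U$ at $b=0$ is invariant under $b_1\mapsto b_1/q$, and
hence does not involve $b_1$. By symmetry it is constant. By analytic
continuation, $S(1)$ is a constant multiple of $U$ throughout $\Omega$.

To find the constant, take $b=(z_1,\dots,z_n,1/z_1,\dots,1/z_n,0,0)$. By
\eqref{w}, $w_y(z_k)=0$ for $y\neq0$, so $S(1)=1$. At the same point,
$$U=\frac{\prod_{1\leq j\leq k\leq 2n}(qb_jb_k)_\infty
\prod_{1\leq j<k\leq 2n}(qb_jb_k)_\infty}{\prod_{j,k=1}^{2n}(qb_jb_k)_\infty}=1.$$
Thus $S(1)=U$, and \eqref{te} follows.
\end{proof}

\section{Corollaries}

Step~4 and the expansion preceding \eqref{key} involve only rational functions.
They therefore give a determinant formula for the finite sum, valid for every
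$n\geq0$ and with no convergence condition.

\begin{corollary}\label{cd}
Let $N=|m|$ and let $t$ be as in \eqref{ts}. For generic parameters,
$$\sum_{x_1,\dots,x_p=0}^{m_1,\dots,m_p}Q_x
=\frac{q^{N(N-1)/4}\,T^n}{C\,V(t)}\det_{1\leq i,l\leq N}\big(D\xi^{i-1}(t_l)\big).$$
\end{corollary}

When $n=0$, the operator $D$ is triangular by \eqref{lead}, and the determinant
equals $q^{-N(N-1)/4}(A)_NV(t)$. This explains why the sum factors in that
case. The result is the terminating $C_p$ ${}_6W_5$ sum, a special case of
\cite{gu} that appears as \cite[Corollary~4.5]{r2}.

\begin{corollary}[Gustafson]
For $n=0$ and generic parameters,
$$\sum_{x_1,\dots,x_p=0}^{m_1,\dots,m_p}Q_x=\frac{(a_1a_2)_{|m|}}{C}.$$
\end{corollary}

\end{document}
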